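\documentclass[12pt,letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\Rl}{\mathcal R_{\rm loc}}
\newcommand{\Rg}{\mathcal R_{\rm glob}}

\title{A sharp lifetime bound for the global description\\ of the multiverse}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how fast vacua must decay to protect the global description of the multiverse from Boltzmann brains. The scale factor and light-cone cutoffs are known to avoid the Page paradox under the extra assumption that the longest-lived vacuum cannot make brains. We drop this assumption. Suppose that the brain-producing vacua of a thin-wall landscape live for at most $\exp(2\pi m/H)$ Hubble times, where $m$ is less than the mass of a brain. Then the local description is safe. The global description can still fail, and the largest possible fraction of values of the bare cosmological constant for which it does is asymptotically $\min(1,6\pi Gm^2)$. We also find the criterion for the paradox in flux landscapes. In the Bousso--Polchinski model it is absent locally, and absent globally outside a tiny set of parameters, whichever vacua admit brains.
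\end{abstract}

\section{Introduction}

A theory with a large landscape of vacua must explain why we are not Boltzmann brains. A de~Sitter vacuum that can hold an observer will produce observers by thermal fluctuations for as long as it lasts~\cite{DKS}. Whether these outnumber ordinary observers depends on the lifetimes of the vacua and on how one counts.

In the local picture one counts along a single worldline~\cite{B06}. Bousso and Freivogel~\cite{BF} argued that each vacuum then need only decay before it makes a brain. For a brain of mass $E$ in a vacuum with expansion rate $H$, this allows a lifetime of $\exp(2\pi E/H)$ Hubble times.

In the global picture one counts throughout the multiverse. Following Page~\cite{Page}, the same authors expected that this would require decay within about one Hubble time. It later emerged that the scale factor cutoff can make do with the local bound, provided that the longest-lived vacuum of the whole landscape cannot produce brains at all~\cite{BFY,DS}.

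This proviso is not a condition on lifetimes. It concerns the low energy physics of one unknown vacuum. Can a lifetime bound take its place? If so, how strong must the bound be?

Suppose that each vacuum which makes brains has a lifetime, in Hubble units,
\begin{equation}
t\le \exp(2\pi m/H)~,\qquad m<E~.
\label{eq-life}
\end{equation}
Which vacuum lives longest depends on the bare cosmological constant $\lambda$, so we ask for the fraction of values of $\lambda$ at which brains dominate globally. We will show that its largest possible value, over a broad class of landscapes, is
\begin{equation}
\min\left(1,\frac{m^2}{m_c^2}\right),\qquad m_c=\frac1{\sqrt{6\pi G}}\approx 5\ \text{micrograms}~.
\label{eq-main}
\end{equation}
The corrections are explicit, and they are small when brains are large compared to the microscopic scales of the landscape. Thus for brains heavier than $m_c$, the local bound gives the global description no protection. A bound with $m\ll m_c$ protects it for nearly all $\lambda$, and this is still exponentially weaker than Page's bound.

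The threshold has a simple origin. The lifetime scales as $H^4e^{B}$, where $B$ is the tunneling exponent. As $H^2$ is raised, $\ln H^4$ grows at the rate $2/H^2$. We will find that $B$ falls no faster than about $3B^2/8\pi^2$. The two rates balance at $B=2\pi m_c/H$. So the outcome is decided by the factor $H^4$, which is usually dropped in this subject.

In section~\ref{sec-setup} we review earlier work, define the model, and reduce both descriptions to a comparison of lifetimes. In section~\ref{sec-paradox} we construct landscapes that attain (\ref{eq-main}). In section~\ref{sec-res} we prove that no landscape exceeds it. In section~\ref{sec-flux} we apply the result to flux vacua.

\section{Status of the global picture}
\label{sec-setup}

\subsection{The dominant vacuum problem}

The paradox of Ref.~\cite{BF} was demonstrated for the measure of Ref.~\cite{GSVW}, which counts observers per comoving volume in each bubble. Linde observed that global time cutoffs can behave differently~\cite{Linde}. The scale factor cutoff was analyzed in Refs.~\cite{BFY,DS}. Like the light-cone cutoff~\cite{BY}, it is equivalent to a local measure whose worldline starts essentially in the longest-lived, or dominant, vacuum. If that vacuum makes brains, it makes them far more often than it tunnels up, and the brains win.

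Subsequent treatments retain the assumption that it makes none. This includes the analysis of large landscapes in Refs.~\cite{B11,BZ}, and the proposal that black hole nucleation enforces the local bound~\cite{OUV}. The assumption is supported by the expectation that complex structures require fine tuning. We will allow every vacuum with enough room to make brains.

\subsection{Thin-wall landscapes}

We set $8\pi G=1$, so that $m_c^2=4/3$. There are $N$ vacua, with energy densities $V_a=\lambda+v_a$, and $\lambda$ ranges over a compact interval $I$. Vacua with $V_a\le0$ are terminal. The others have $H_a^2=V_a/3$ and entropy $S_a=8\pi^2/H_a^2$.

Some pairs of vacua, called neighbors, are joined by a wall of tension $\sigma=\sigma_{ab}$. A de~Sitter vacuum $a$ tunnels to a neighbor $b$, upward or downward, with rate per Hubble time
\begin{equation}
\kappa_{ab}=A_{ab}H_a^{-4}e^{-B_{ab}}~.
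\label{eq-rate}
\end{equation}
Its total rate is $\kappa_a=\sum_b\kappa_{ab}$ and its lifetime is $t_a=1/\kappa_a$. The $v_a$, the tensions and the prefactors $A_{ab}$ do not depend on $\lambda$. These are the rates used, for example, in Ref.~\cite{SPV}.

The thin-wall instanton~\cite{CDL,BT,LW} consists of two caps glued along a three-sphere of radius $1/h$, where
\[
x=\frac{V_a-V_b}{3\sigma}-\frac\sigma4~,\qquad y=x+\frac\sigma2~,\qquad
h^2=\frac{V_a}3+x^2=\frac{V_b}3+y^2~.
\]
The standard exponent can be written as\footnote{Minus the instanton action is the sum of $V\times$volume over the caps, plus half of $\sigma\times$area for the wall. A cap contributes $2\pi^2h^{-2}(1-c)(2+c)/(1+c)$, with $c=-x/h$ for the parent and $c=y/h$ for the daughter. The wall contributes $2\pi^2h^{-2}$ times the sum of the two values of $c$.}
\begin{equation}
B=S_a-\frac{4\pi^2}{h}\left(\frac1{h-x}+\frac1{h+y}\right)
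=\frac{2\pi^2\sigma}{h(h+x)(h+y)}~.
\label{eq-B}
\end{equation}
With $p=h+x\in(0,2h)$ and $r=2p/\sigma$, this is
\begin{equation}
B=\frac{4\pi^2}{hp\,(1+r)}~.
\label{eq-B2}
\end{equation}
Note that $x$ and $y$ do not depend on $\lambda$, that $B$ decreases with $\lambda$, and that $0<B<S_a$. If both vacua are de~Sitter, then $h>\max(|x|,|y|)\ge\sigma/4$, and both $h-x$ and $h+y$ exceed $\sigma/2$. Hence
\begin{equation}
B\ge S_a-64\pi^2/\sigma^2\qquad(V_b>0)~.
\label{eq-up}
\end{equation}

Fix a microscopic scale $\mu\le1$ and put $M=4\pi^2/\mu^2$. Call a de~Sitter vacuum \emph{high} if $H_a\ge\mu$, and \emph{low} otherwise. We assume the following for all $\lambda\in I$.
\begin{enumerate}
\item[(i)] All walls have $\sigma_{ab}\ge4\mu$ and $e^{-M}\le A_{ab}\le1$. Also $N\le e^{M-1}$ and $H_a\le1$.
\item[(ii)] Any two high vacua are joined by a path of at most $L$ steps through high vacua. Every low vacuum has a high neighbor. Some de~Sitter vacuum has a terminal neighbor.
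\item[(iii)] A transition $a\to b$ yields on average $\nu_{ab}\le e^M$ ordinary observers, with $\nu_{ab}=0$ unless $a$ is high. At least one transition has $\nu_{ab}\ge e^{-M}$.
\item[(iv)] Vacuum $a$ makes $\beta_a$ brains per Hubble time. A brain must fit inside the horizon: $\beta_a=0$ unless $H_a\le H_c$, where $H_c\le\mu/4$.
\end{enumerate}
Otherwise $\nu_{ab}$ and $\beta_a$ are arbitrary nonnegative functions of $\lambda$. These assumptions are quantitative versions of those in Refs.~\cite{B11,BZ}, except that we do not assume that habitable vacua are rare or that energy steps are large.

\subsection{Counting observers}

Both descriptions assign a weight $f_a>0$ to each de~Sitter vacuum. Write $F_a=\sum_bf_b\kappa_{ba}$ for the flow into $a$. Locally, $f_a$ is the expected number of Hubble times spent in $a$ by a worldline that starts in some high vacuum $a_0$. Globally, $f$ is the positive eigenvector that governs the rate equation at late scale factor or light-cone time~\cite{GSVW,BFY,BY}. Thus
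\begin{equation}
\kappa_af_a=F_a+\delta_{aa_0}\quad\text{(local)}~,\qquad
(\kappa_a-q)f_a=F_a\quad\text{(global)}~.
\label{eq-flow}
\end{equation}
By (ii) and the Perron--Frobenius theorem, the eigenvector is unique up to scale, and $0<q\le\min_a\kappa_a$. In either case the ratio of brains to ordinary observers is
\begin{equation}
\mathcal R=\frac1O\sum_j\beta_jf_j~,\qquad O=\sum_{a,b}f_a\kappa_{ab}\nu_{ab}~.
\label{eq-R}
\end{equation}
The volume factors that distinguish individual measures are absorbed into $\beta$ and $\nu$. Equations (\ref{eq-rate})--(\ref{eq-R}) define the model, and our results are theorems about it.

We first give a rigorous form of the estimates of Refs.~\cite{BFY,DS,B11}.

\begin{lemma}
\label{lem-count}
Let $C=(5L+9)M$. Up to factors between $e^{-C}$ and $e^{C}$,
\begin{equation}
\Rl\simeq\sum_j\beta_jt_j~,\qquad \Rg\simeq\sum_j\frac{\beta_jt_j}{1-qt_j}~,
\label{eq-count}
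\end{equation}
where the sums run over low vacua.
\end{lemma}

\begin{proof}
In both descriptions $F_a\le\kappa_af_a$. Rescale $f$ so that its maximum over high vacua is $1$. A high vacuum has $S_a\le2M$, so each of its rates is at least $e^{-3M}$, while $\kappa_a\le N\mu^{-4}\le e^{2M}$. If $b$ is high and $a$ is any de~Sitter neighbor, then
\begin{equation}
f_a\kappa_{ab}\le\kappa_bf_b\le e^{2M}f_b~.
\label{eq-step}
\end{equation}
When $a$ is also high this gives $f_b\ge e^{-5M}f_a$. By (ii) and (iii),
\begin{equation}
f_a\ge e^{-5LM}\quad(a\text{ high})~,\qquad e^{-(5L+4)M}\le O\le e^{4M}~.
\label{eq-O}
\end{equation}

Now let $j$ be low. Its high neighbor supplies $F_j\ge e^{-(5L+3)M}$. Each high neighbor contributes at most $e^{2M}$ to $F_j$. A low neighbor $k$ has a high neighbor $b$ of its own. Since $B_{kj}\ge S_k-M$ by (\ref{eq-up}), and $B_{kb}<S_k$, we have $\kappa_{kj}\le e^{2M}\kappa_{kb}$. By (\ref{eq-step}), $k$ contributes at most $e^{4M}$. Hence $F_j\le e^{5M}$, and $F_j/O$ lies between $e^{-C}$ and $e^C$. Finally, (\ref{eq-flow}) gives $f_j=F_jt_j$ locally and $f_j=F_jt_j/(1-qt_j)$ globally.
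\end{proof}

If $\beta_j\le\exp(-2\pi E/H_j)$, and (\ref{eq-life}) holds wherever $\beta_j>0$, it follows that
\begin{equation}
\Rl\le\exp\left[C+M-2\pi(E-m)/H_c\right]~.
\label{eq-loc}
\end{equation}
This is tiny in the regime of interest, $CH_c\ll E-m$. The global description can differ significantly only through the denominators $1-qt_j$.

\section{The return of the paradox}
\label{sec-paradox}

One might hope that a dangerous denominator requires an accident in the choice of $\lambda$. It does not.

\begin{theorem}
\label{thm-paradox}
Fix $0<m<E$. There is a sequence of landscapes obeying (i)--(iv), with $I=[0,1/2]$, $\mu\to0$ and $CH_c\to0$, which has the following properties. Every vacuum with $H_j\le H_c$ obeys (\ref{eq-life}) and has $\beta_j=\exp(-2\pi E/H_j)$. Locally, $\Rl\to0$ uniformly on $I$. Globally, $\Rg\to\infty$ uniformly on subsets of $I$ whose relative length tends to $\min(1,3m^2/4)$.
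\end{theorem}

The idea is to let vacua cross zero energy in groups as $\lambda$ increases. Within a group, each is slightly more stable than the one before, and it takes over as the dominant vacuum while it is still large enough for brains. The gaps between groups let the lifetimes fall back.

\begin{proof}
Lowering $m$ only strengthens (\ref{eq-life}), so we may assume $\rho\equiv3m^2/4\le1$. Fix $z_0\in(0,1)$ and large integers $T$ and $D$. Put
\[
P=\frac{T}{\rho z_0}>T~,\qquad \gamma=\frac2{z_0}-2\rho>0~.
\]
We will send $H_c\to0$ with these numbers fixed, and with $M=H_c^{-1/2}$.

\emph{The landscape.} All walls have $\sigma=1$. There is a hub, labeled $0$, with energy $\lambda+2$. It has a terminal neighbor with energy $\lambda-1$. Its other neighbors, the leaves, have
\[
V_a=\lambda-3H_c^2s_a~,\qquad s_a=kP+i/D~,\qquad i=0,\dots,DT~.
\]
The group index $k\ge0$ takes all integer values with $3H_c^2(k+1)P\le1/2$. Each leaf has one more neighbor of its own, lying $3x+3/4$ below it and therefore terminal. We fix $x>0$ so that the exponent for this decay at $H=0$ is
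\[
B_0\equiv\frac{2\pi^2}{x^2(1+4x)}=\frac{2\pi m}{H_c}~.
\]
This decay has prefactor $e^{-\gamma i/D}$, and all other prefactors are $1$. The $\nu_{ab}$ can be anything allowed by (iii). Since $N=O(H_c^{-2})$, all four assumptions hold for small $H_c$, with $L=2$.

Let $\tau_a\ge t_a$ be the inverse of the terminal decay rate of leaf $a$. If $H_a\le H_c$, then
\[
\ln\tau_a\le B_0+\gamma T+4\ln H_c\le B_0\le2\pi m/H_a
\]
for small $H_c$. So (\ref{eq-life}) holds, and $\Rl\to0$ by (\ref{eq-loc}).

\emph{The lifetimes.} Put $z_a=H_a^2/H_c^2$, so that brains form when $z_a\le1$. Expanding (\ref{eq-B2}) in $\xi=H^2/x^2$ gives $B=B_0[1-3\xi/4+O(x\xi+\xi^2)]$. Since $x^2=(\pi H_c/m)(1+O(x))$, this is
\[
B=B_0-2\rho z+O\big(zH_c^{1/2}+z^2H_c\big)~.
\]
Define $\omega_a=\ln\tau_a-B_0-4\ln H_c$. Uniformly for $z_a\le Z\equiv H_c^{-1/3}$,
\begin{equation}
\omega_a=\gamma i/D+2\ln z_a-2\rho z_a+o(1)~.
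\label{eq-omega}
\end{equation}
For $z_a>Z$, the monotonicity of $B$ gives $\omega_a\le\gamma T-4\ln H_c-2\rho Z+o(1)$, which tends to $-\infty$.

Now take $\lambda=3H_c^2(kP+u)$ with $\sqrt T\le u\le T$. A de~Sitter leaf in group $k$ has $i/D=u-z_a$, so
\[
\omega_a=\gamma u+\psi(z_a)+o(1)~,\qquad \psi(z)=2\ln z-2z/z_0~.
\]
The function $\psi$ is maximal at $z_0$ and strictly decreasing beyond it. A leaf in group $k-l$, with $l\ge1$, has $z_a=lP+u-i/D$. Using $i/D\le T$ and $\rho P=T/z_0$ in (\ref{eq-omega}), we get
\[
\omega_a\le\gamma u-\frac2{z_0}\big[u+(l-1)T\big]+2\ln\big[(l+1)P\big]+o(1)~.
\]
We have $u+(l-1)T\ge l\sqrt T$. So for large $T$, the right side is at most $\gamma u+\psi(1)+o(1)$ for every $l\ge1$. Leaves in later groups are terminal.

Thus all leaves with $z_a>1$ have $\omega_a\le\gamma u+\psi(1)+o(1)$. On the other hand, group $k$ contains a leaf $*$ with $|z_*-z_0|\le1/D$. For large $D$ it has $z_*<1$, and $\psi(z_*)$ exceeds $\psi(1)$ by a fixed margin. Its rate into the hub is negligible compared to $1/\tau_*$, by (\ref{eq-up}), because $S_*\gg B_0$. For small $H_c$ we conclude that
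\begin{equation}
q\le\kappa_*\le1/\tau_a\qquad\text{whenever }z_a>1~.
\label{eq-win}
\end{equation}
Also $q\le\kappa_*\to0$.

\emph{The brains.} Sum the global equation (\ref{eq-flow}) over the hub and the leaves with $z_a>1$. Flows within this set cancel. By (\ref{eq-win}), each of these leaves makes a nonnegative contribution to what remains on the left. The hub has $S_0\le12\pi^2$, so its terminal rate is at least $e^{-12\pi^2}$. Hence
\[
\sum_{j:\,z_j\le1}f_j\kappa_{j0}\ \ge\ \big(e^{-12\pi^2}-q\big)f_0~.
\]
For each leaf in this sum, (\ref{eq-up}) gives
\[
\frac{\beta_j}{\kappa_{j0}}\ge H_j^4\exp\left(\frac{8\pi^2}{H_j^2}-64\pi^2-\frac{2\pi E}{H_j}\right)\ge\exp\big(H_c^{-2}\big)
\]
for small $H_c$. By (\ref{eq-O}), $f_0/O\ge e^{-14M}$. Therefore $\ln\Rg\ge H_c^{-2}-14M-O(1)$, which tends to infinity.

The relative length of this set of $\lambda$ tends to $(T-\sqrt T)/P=\rho z_0(1-T^{-1/2})$. To finish, let $z_0\to1$ and $T\to\infty$, choosing $T$ and $D$ large enough and then $H_c$ small enough at each stage.
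\end{proof}

\section{A resolution: A sum rule for the dominant vacuum}
\label{sec-res}

We now show that these examples are the worst possible.

\begin{theorem}
\label{thm-main}
Assume (i)--(iv) and let $m>0$. There is a set $\mathcal E\subset I$, independent of $\beta$ and $\nu$, with
\begin{equation}
\frac{|\mathcal E|}{|I|}\le\frac34\left(\sqrt m+\sqrt{MH_c}\right)^4(1+4H_c)\left(1+\frac{\mu^2}{|I|}\right),
\label{eq-E}
\end{equation}
such that the following holds. If $\lambda\notin\mathcal E$, and every vacuum with $\beta_j>0$ obeys $t_j\le\exp(2\pi m/H_j)$ at this $\lambda$, then
\begin{equation}
\Rg\le\frac{2e^C}{H_c^2}\sum_j\beta_jt_j~.
\label{eq-glob}
\end{equation}
\end{theorem}

Outside $\mathcal E$, the global ratio thus obeys the local bound (\ref{eq-loc}) up to the harmless factor $2/H_c^2$. For $MH_c\ll m$ and $\mu^2\ll|I|$, the right side of (\ref{eq-E}) approaches $3m^2/4$. Together with Theorem~\ref{thm-paradox}, this establishes (\ref{eq-main}).

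We cannot say which vacuum is dominant, so the proof averages over $\lambda$. Averaging over a parameter to exclude near coincidences is familiar from disordered systems~\cite{Wegner} and from discrete optimization~\cite{BV}. Here the number of vacua is far too large to treat them one at a time. Instead we follow the longest lifetime as a function of $\lambda$.

\subsection{How fast a lifetime can fall}

The first step is an inequality obeyed by every channel, upward or downward.

\begin{lemma}
\label{lem-channel}
For $\sigma\ge4\mu$,
\[
-\frac{dB}{dH^2}\le\varphi(B)\equiv\frac3{8\pi^2}\left(B^2+M^{1/2}B^{3/2}\right).
\]
\end{lemma}

\begin{proof}
Since $dh/dH^2=1/2h$, Eqs.~(\ref{eq-B}) and (\ref{eq-B2}) give
\[
-\frac{d\ln B}{dH^2}=\frac1{2hp}\left(\frac ph+1+\frac r{1+r}\right)\le\frac{B\,(3+4r)}{8\pi^2}~,
\]
where we used $p<2h$. The same inequality gives $B\le8\pi^2/p^2\le M/2r^2$, so $4r\le3\sqrt{M/B}$.
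\end{proof}

Next we sum over channels. To handle near ties between lifetimes later on, we give vacua with small $H$ a slight advantage. For $0\le\theta\le1$, define
\[
c_a=\ln t_a-\theta\ln H_a^2~,\qquad
K(c)=\frac3{8\pi^2}\left(\sqrt{c_+}+2\sqrt M\right)^4~,
\]
where $c_+=\max(c,0)$.

\begin{lemma}
\label{lem-vacuum}
Every de~Sitter vacuum obeys
\[
\frac{dc_a}{dH_a^2}\ge\frac{2-\theta-H_a}{H_a^2}-K(c_a)~.
\]
\end{lemma}

\begin{proof}
Drop the index $a$. Let $\Gamma=\sum_bA_be^{-B_b}$, and let $w_b=A_be^{-B_b}/\Gamma$ be the branching ratios. Then $c=-\ln\Gamma+(2-\theta)\ln H^2$. Since $\varphi$ is a concave function of $B^2$, Lemma~\ref{lem-channel} gives
\[
\frac{dc}{dH^2}\ge\frac{2-\theta}{H^2}-\varphi(\bar B)~,\qquad \bar B^2=\sum_bw_bB_b^2~.
\]
It remains to show that $\varphi(\bar B)\le K(c)+1/H$.

Put $\ell=4\ln(1/H)\ge0$. Because $A_b\le1$,
\[
0<B_b\le-\ln\Gamma-\ln w_b\le c_++\ell+\ln(e/w_b)~.
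\]
The function $\ln^2(ez)$ is concave for $z\ge1$, so $\sum_bw_b\ln^2(e/w_b)\le\ln^2(eN)\le M^2$. By the triangle inequality, $\bar B\le X+\ell$, where $X=c_++M$. We distinguish two cases, and in both we use $8\ln z\le2\pi\sqrt z\le\sqrt{Mz}$.

If $H\ge X^{-2}$, then $\ell\le8\ln X\le\delta X$ with $\delta=\sqrt{M/X}$. Therefore
\[
\varphi(\bar B)\le\frac{3X^2}{8\pi^2}\left[(1+\delta)^2+\delta(1+\delta)^{3/2}\right]
\le\frac3{8\pi^2}\left(\sqrt X+\sqrt M\right)^4\le K(c)~.
\]
If $H<X^{-2}$, put $Y=H^{-1/2}>X\ge M$. Then $\ell=8\ln Y\le Y$, and $\varphi(\bar B)\le\varphi(2Y)\le Y^2=1/H$.
\end{proof}

\subsection{The sum rule}

Let $*$ denote a de~Sitter vacuum that maximizes $c_a$ at the given $\lambda$. We claim that
\begin{equation}
\int_Id\lambda\ \frac{2-\theta-H_*}{H_*^2\,K(c_*)}\ \le\ |I|+\mu^2~.
\label{eq-sum}
\end{equation}

To prove this, define $\Phi(c)=3\int_{-2M}^cdc'/K(c')$. Since $d\lambda=3\,dH_a^2$, Lemma~\ref{lem-vacuum} says that
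\[
\frac d{d\lambda}\big[\Phi(c_a)+\lambda\big]\ge\frac{2-\theta-H_a}{H_a^2K(c_a)}\ge0~.
\]
The set of de~Sitter vacua only grows with $\lambda$. So the maximum of these functions, $\Psi=\Phi(c_*)+\lambda$, is nondecreasing. Wherever $\Psi$ is differentiable, its derivative is at least that of the maximizing function. Hence the integral in (\ref{eq-sum}) is at most the increase of $\Psi$ across $I$.

A high vacuum always exists and has $c_a\ge-2M$. Thus
\[
0\le\Phi(c_*)\le\Phi(\infty)=8\pi^2\left(\frac1{8M}+\frac1{12M}\right)=\frac{5\mu^2}{12}~,
\]
and (\ref{eq-sum}) follows.

For $\theta=0$, the vacuum $*$ is the dominant one. If $\ln t_*\gg M$, $H_*\ll1$ and $|I|\gg\mu^2$, the sum rule says that the average of $S_*/(\ln t_*)^2$ over $\lambda$ is at most about $3/2$. A dominant vacuum can have a very large horizon only if it is correspondingly stable, or else for a small set of $\lambda$.

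\subsection{Proof of Theorem~\ref{thm-main}}

Let $\mathcal E$ be the set of $\lambda$ at which some vacuum $j$ has
\begin{equation}
H_j\le H_c~,\qquad \ln t_j\le\frac{2\pi m}{H_j}~,\qquad \ln t_j\ge\max_a\ln t_a-H_c^2~.
\label{eq-bad}
\end{equation}
Suppose that $\lambda\notin\mathcal E$. A vacuum with $\beta_j>0$ obeys the first two conditions by hypothesis, so it violates the third. Since $q\le\min_a\kappa_a$, we get
\[
1-qt_j\ge1-e^{-H_c^2}\ge H_c^2/2~.
\]
Lemma~\ref{lem-count} now gives (\ref{eq-glob}).

To bound $|\mathcal E|$, apply the sum rule with $\theta=H_c\le1/4$. Take $\lambda\in\mathcal E$ and $j$ as in (\ref{eq-bad}). From $c_*\ge c_j$ we have
\[
H_c\ln(H_*^2/H_j^2)\le\ln t_*-\ln t_j\le H_c^2~,
\]
so $H_*\le e^{H_c/2}H_j$. Using $H\ln(1/H)\le1/e$, we find
\[
H_*c_*\le2\pi m\,e^{H_c/2}+H_c^2+2H_c/e\le e^{H_c/2}(2\pi m+H_c)~.
\]
Because $M\ge4\pi^2$, we have $1+2\sqrt M\le\sqrt{2\pi M}$. It follows that
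\[
H_*^2K(c_*)\le\frac{3e^{H_c}}{8\pi^2}\left(\sqrt{2\pi m}+\sqrt{H_c}+2\sqrt{MH_c}\right)^4
\le\frac32e^{H_c}\left(\sqrt m+\sqrt{MH_c}\right)^4.
\]
For $H_c\le1/4$, the numerator in (\ref{eq-sum}) obeys
\[
2-\theta-H_*\ge2(1-1.07H_c)\ge\frac{2e^{H_c}}{1+4H_c}~.
\]
So on $\mathcal E$ the integrand is at least $\frac43(1+4H_c)^{-1}(\sqrt m+\sqrt{MH_c})^{-4}$. It is nonnegative elsewhere. This proves (\ref{eq-E}). \qed

\section{Constraints on the flux landscape}
\label{sec-flux}

Ref.~\cite{BF} left open whether all vacua in a realistic landscape decay fast enough. There is evidence that they do for a class of string vacua~\cite{FL}, and a conjecture that this is general~\cite{FK}. In the model of Bousso and Polchinski~\cite{BP} we can answer the question for both descriptions.

There are $J\ge2$ integer fluxes $n_i$, and $v=\frac12\sum_in_i^2g_i^2$. A membrane of charge $g_i$ and tension $\sigma_i$ changes $n_i$ by one unit, and we set $A_{ab}=1$. Choose an energy scale $U\le1$. We take $I=[-U,-U/2]$, keep the vacua with $v\le2U$, and assume $g\le g_i\le\sqrt U/10$. Let $\mu\le\min(\sigma_i/4,\,g/3)$ be small enough that $(1+4\sqrt U/g)^J\le e^{M-1}$. Then (i) holds.

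To check (ii), note that a step changes $v$ by at least $g^2/2>3\mu^2$ and by at most $U/4$. So a low vacuum has a high neighbor. The origin is terminal, so some de~Sitter vacuum has a terminal neighbor. Starting from any high vacuum, raise $|n_1|$ whenever the cutoff allows it, and otherwise lower one of the other $|n_i|$. Each lowering leaves $v>3U/2$, so the path stays high, and it ends on the first axis. Now repeat the procedure, raising $n_2$ in the positive direction. The endpoint does not depend on the starting point, and it is reached within $2(J+2)\sqrt U/g$ steps. Thus we can take $L=4(J+2)\sqrt U/g$.

Define the \emph{box} to be the set of vacua with
\[
|n_i|\le\bar n_i\equiv\left\lfloor\frac12+\frac{3\sigma_i^2}{4g_i^2}\right\rfloor\quad\text{for all }i~.
\]
Lowering $|n_i|$ has $x=(|n_i|-\frac12)g_i^2/3\sigma_i-\sigma_i/4$, which is positive exactly when $|n_i|>\bar n_i$. Let $x_0$ be the smallest of these positive values, and put $B_1=2\pi^2/x_0^2$. The box consists of the vacua that gravity would stabilize at zero energy~\cite{CDL,divide}.

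\begin{theorem}
\label{thm-flux}
Assume (iii) and (iv), and let each $\beta_j$ be either zero or $\exp(-2\pi E/H_j)$.

(a) If some vacuum $j$ in the box makes brains, then in both descriptions
\[
\mathcal R\ge H_j^4\exp\left(\frac{8\pi^2}{3H_j^2}-\frac{2\pi E}{H_j}-C-M\right).
\]

(b) If no vacuum in the box makes brains, then
\[
\Rl\le\exp\left(C+M+B_1-2\pi E/H_c\right).
\]
The same bound, multiplied by $2/H_c^2$, holds for $\Rg$ outside a set of $\lambda$ that obeys (\ref{eq-E}) with $m=B_1H_c/2\pi$.
\end{theorem}

\begin{proof}
In the box, every channel has $x\le0$. Then $p=H^2/(h+|x|)$, so $hp\le H^2$, and $r\le2H/\sigma\le1/2$ for a low vacuum. By (\ref{eq-B2}), $B\ge S_j/3$. Hence $t_j\ge H_j^4e^{S_j/3-M}$, and (a) follows from Lemma~\ref{lem-count}.

Outside the box, some channel has $x\ge x_0$, so $hp\ge2x_0^2$ and $B\le B_1$. Hence $\ln t_j\le B_1\le2\pi m/H_j$ whenever $H_j\le H_c$. Part (b) follows from Lemma~\ref{lem-count} and Theorem~\ref{thm-main}.
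\end{proof}

Case (b) is automatic when $|\lambda|\ge\frac12\sum_i\bar n_i^2g_i^2$, because the box then contains only terminal vacua. In particular, it always applies if $3\sigma_i^2<2g_i^2$ for all $i$. This includes the usual tensions, $\sigma_i^2=g_i^2/2$~\cite{BP,SPV}. That the individual exponents stay finite at small $H$ for these tensions was noted in Ref.~\cite{SPV}. Theorem~\ref{thm-main} supplies the missing control of the dominant vacuum.

As an example, take these tensions with $J=500$, $U=10^{-10}$, and any charges between $g=10^{-7}$ and $10^{-6}$. We may choose $\mu=g/(4\sqrt2)$, and $x_0\ge\sqrt2\,g/24$. Then $M\approx1.26\times10^{17}$, $B_1\le4.5M$, and $C\approx1.3\times10^{23}$. For the brain we use nearly the values of Ref.~\cite{BF}: $E=2\times10^{10}$, about $90$~kg, and $H_c=10^{-34}$, a horizon radius of about $0.8$~m. Since $m\le MH_c$, the bound (\ref{eq-E}) is at most about $12(MH_c)^2$. We find
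\[
\mathcal R<\exp(-10^{45})~.
\]
This holds locally for every $\lambda\in I$, and globally for all but a fraction $2\times10^{-33}$ of $I$, even if every sufficiently large vacuum makes brains.

These results are limited to the rate equations with thin-wall rates and constant prefactors. We have not treated thick walls, walls of very low tension, the divergences associated with vacua of exactly zero energy, or the black hole channel of Ref.~\cite{OUV}, which does not obey Lemma~\ref{lem-channel}. Nor have we shown that the string landscape obeys (\ref{eq-life}). Within the model, however, the question raised in Ref.~\cite{BF} has a sharp answer for these cutoffs. The lifetime bound that protects the local description is set by the mass of a brain, and the one that protects the global description is set by the smaller of that mass and $m_c$.

\end{document}
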